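\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An explicit counterexample to van Lambalgen's theorem\\ for computable randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\vspace{-1.5cm}

\begin{abstract}
  \noindent
  Bauwens proved that interleaving a computably random sequence with a sequence that is
  computably random relative to it can destroy computable randomness.
  We give a short proof: toss a coin to obtain the first sequence, and let the second one
  be a subsequence of it, with delays given by the busy beaver function.
\end{abstract}

\noindent
A casino records coin tosses on a tape, and fills a second tape with copies of some of
these tosses, taken from further and further ahead.
One gambler is handed the whole first tape and bets on the second.
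Another one gets no help, and bets on the two tapes in alternation.
Can the casino choose the positions so that only the latter gets rich?
We show that it can.

\smallskip

A gambler's capital is described by a {\em martingale}: a non-negative real function $f$
on bitstrings with $f(x0)+f(x1)=2f(x)$.
A sequence is {\em computably random} ({\em CR}) if no total computable martingale is
unbounded on its prefixes. It is {\em CR relative to $\alpha$} if this remains true for
the total martingales that are computable with oracle~$\alpha$.
The following result was conjectured by Miyabe and Rute~\cite{MiyabeRute} and proved by
Bauwens~\cite{Bauwens}.

\begin{theorem}\label{th:main}
  There are sequences $\alpha$ and $\beta$ such that $\alpha$ is CR and $\beta$ is CR
  relative to~$\alpha$, while $\alpha_1\beta_1\alpha_2\beta_2\dots$ is not CR.
\end{theorem}

Our example is given by a formula. Let $B(k)$ be the longest running time of a halting
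program of at most $k$ bits.\footnote{
  Programs are nonempty bitstrings, executed without further input by a fixed standard
  universal machine. Every run takes at least one step, and $B(k)=0$ if none of these
  programs halts. For oracle machines we use the convention that $T$ steps of computation
  depend only on the first $T$ bits of the oracle.
  }
The function $B$ is non-decreasing and unbounded.
We prove that the theorem holds for almost all $\alpha$, with
\begin{equation}\label{eq:beta}\tag{*}
  \beta_n = \alpha_{n+T_n}, \qquad \text{where } T_n = B\big(\lfloor\sqrt n\rfloor\big).
\end{equation}
The first gambler loses because he must fix his bet on $\beta_n$ before his computation
has reached the original of this bit. The second one wins because he can afford to guess
which program runs longest, and then wait for it to halt.

\medskip
Van Lambalgen's theorem says that $\alpha_1\beta_1\alpha_2\beta_2\dots$ is
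Martin-L\"of random precisely when $\alpha$ is, and $\beta$ is so relative to~$\alpha$.
For computable and Schnorr randomness, the implication from left to right is
false~\cite{Yu}, but it is restored by uniform relativization.\footnote{
  Here the oracle machine that computes a martingale must be total for every oracle.
  This leaves fewer martingales, so Theorem~\ref{th:main} implies its own uniform version.
  }
With this change the whole equivalence holds for Schnorr
randomness~\cite{FranklinStephan,MiyabeRute}.
By Theorem~\ref{th:main}, the implication from right to left fails for computable
randomness under either relativization.

The only earlier proof that we know is the one in~\cite{Bauwens}.
It builds $\beta$ in stages against a growing sum of martingales, and uses
G\'acs--Ku\v{c}era coding to store in $\beta$ both remote bits of $\alpha$ and the answers
to totality questions. The winning martingale decodes these answers and replays the
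construction. We keep Bauwens's idea that $\beta$ should reveal bits of $\alpha$ that lie
beyond the relevant computation times, but we need no diagonalization, coding or decoding.
His construction can start from any CR sequence~$\alpha$, whereas ours takes a typical one;
this makes no difference for the theorem.

\section*{Proof}

Copying bits from positions that a gambler has no time to reach is a device of
Chakraborty, Nandakumar and Shukla~\cite{CNS}, who used it against gamblers with a fixed
time bound. To handle all running times at once, we use the lemma below.
It is a form of Kurtz's theorem that the halting problem computes a function which, for
almost every oracle, dominates all functions computable from that
oracle~\cite{Kurtz,DobrinenSimpson}. The rounding argument in its proof, and the use of a
dominating function as a time limit for oracle martingales, appear in the work of
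Bienvenu, Delle Rose and Steifer~\cite[Section 2]{BDS}.
All probabilities refer to fair coin tosses.

\begin{lemma}\label{lem:time}
  Let $M$ be an oracle machine. For almost all $\alpha$, there are only finitely many $n$
  for which $M^\alpha(n)$ halts after more than $T_n$ steps.
\end{lemma}

\begin{proof}
  Let $P_n(T)$ be the probability that $M^\alpha(n)$ halts within $T$ steps.
  This rational number is computable from $n$ and $T$, and non-decreasing in~$T$.
  Let $j\le n^2$ be the largest integer such that $P_n(T)\ge j/n^2$ for some~$T$.
  Consider the program that contains $M$, $n$ and $j$, and tries $T=0,1,2,\dots$ until
  this inequality holds. It halts and has $O(\log n)$ bits, so for large $n$ its running
  time is at most $T_n$. Hence $P_n(T_n)\ge j/n^2$, while $P_n(T)<(j+1)/n^2$ for all~$T$.
  Thus, for large $n$, the probability of halting after more than $T_n$ steps is at most
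  $1/n^2$, and the Borel--Cantelli lemma applies.
\end{proof}

We also use two textbook facts.
\begin{itemize}
  \item[(i)] Every martingale, computable or not, is bounded on almost all sequences
    \cite[Theorem 6.3.3]{DH}.
  \item[(ii)] In the definition of CR relative to $\alpha$, it suffices to consider
    martingales whose values are positive rationals, computed exactly from~$\alpha$
    (relativize \cite[Proposition 7.1.2]{DH} and add $1$ to the martingale).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Define $\beta$ from $\alpha$ by~\eqref{eq:beta}.
  Almost all $\alpha$ are CR, by (i), because there are countably many computable
  martingales.

  \medskip
  \noindent
  {\em For almost all $\alpha$, the sequence $\beta$ is CR relative to $\alpha$.}
  For each oracle machine $M$ we define a martingale $f_M$ that plays on~$\alpha$;
  it need not be computable. It starts with capital $1$ and bets only at the positions
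  $n+T_n$, which increase strictly with~$n$.
  Before the bit $\alpha_{n+T_n}=\beta_n$ is revealed, it has seen both
  $x=\beta_1\dots\beta_{n-1}$ and $\alpha_1\dots\alpha_{T_n}$, so it can run
  $M^\alpha(n)$ for $T_n$ steps. If the run halts with a table $d$ of positive rationals
  indexed by the $n$-bit strings, then $f_M$ divides its capital between the outcomes $0$
  and $1$ in the ratio $d(x0):d(x1)$. Otherwise it does not bet.
  Its capital always stays positive.

  There are countably many machines. So for almost all $\alpha$, every $f_M$ is bounded
  on $\alpha$, by~(i), and the conclusion of Lemma~\ref{lem:time} holds for every~$M$.
  Fix such an $\alpha$, let $d$ be a martingale as in~(ii), and choose $M$ such that
  $M^\alpha(n)$ prints the values of $d$ on the $n$-bit strings.
  For all large $n$ this takes at most $T_n$ steps, and then the bet on $\beta_n$
  multiplies the capital of $f_M$ by
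  \[
    \frac{2\,d(x\beta_n)}{d(x0)+d(x1)} \;=\; \frac{d(x\beta_n)}{d(x)}.
  \]
  Hence, from some $n$ on, $d(\beta_1\dots\beta_n)$ is a constant multiple of
  $f_M(\alpha_1\dots\alpha_{n+T_n})$, and is therefore bounded.

  \medskip
  \noindent
  {\em For all $\alpha$, the sequence $\alpha_1\beta_1\alpha_2\beta_2\dots$ is not CR.}
  For each $k$ and each $k$-bit program $p$, we define a martingale $e_p$ with initial
  capital~$1$. If $p$ halts after exactly $T$ steps, then for each of the $2k+1$ integers
  $n$ with $\lfloor\sqrt n\rfloor=k$, it stakes all its capital on $\alpha_{n+T}$ being
  equal to the bit $\beta_n$, which it has already seen. It makes no other bets.
  Whether and how to bet on $\alpha_m$ is decided by running $p$ for $m$ steps, so $e_p$
  is total and computable, uniformly in~$p$. Since $e_p(z)\le 2^{|z|}$ for all strings $z$,
  and $\sum_{|p|=k}3^{-|p|}=(2/3)^k$, the sum
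  \[
    e=\sum_p 3^{-|p|}\,e_p
  \]
  is a computable martingale.

  For infinitely many $k$ we have $B(k)>B(k-1)$, and then some $k$-bit program $p$ halts
  after exactly $B(k)$ steps. By~\eqref{eq:beta}, this $e_p$ wins all its $2k+1$ bets,
  so $e$ reaches at least $2^{2k+1}/3^k$.
  Thus $e$ is unbounded on $\alpha_1\beta_1\alpha_2\beta_2\dots$
\end{proof}

\end{document}
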